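\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\te}{{\theta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Optimal Berry-Esseen estimates for nonconventional sums}
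\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05 Secondary: 60G10}
\keywords{Berry-Esseen theorem, mixing, nonconventional sums.}

\begin{abstract}\noindent
We estimate the Kolmogorov distance in the central limit theorem for the sums $\sum_{n=1}^NF(X(n),X(2n),...,X(\ell n))$. If $F$ is bounded and H\"older continuous and $X(n)$ is $\phi$-mixing at a sufficiently high polynomial rate, then the distance is $O(N^{-1/2})$. This removes the logarithmic factors from the best earlier estimate, which required exponential mixing. Under the general assumptions of the nonconventional central limit theorem the rate $N^{-1/2}$ is false: for exponentially absolutely regular processes the exact worst case order is $N^{-1/2}\ln^{1/4}N$. Under strong mixing we obtain the rate $N^{-1/2+\ve}$, and we improve it to $N^{-1/2}$ for ordinary sums of strictly stationary sequences.
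\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

By the Berry-Esseen theorem, the distribution function of a normalized sum of $N$ i.i.d. random variables with a finite third moment is within $O(N^{-1/2})$ of the normal one. Lattice distributions show that this order cannot be improved. We study the same question for the nonconventional sums
\begin{equation}\label{1.1}
S_N=\sum_{n=1}^NF(X(n),X(2n),...,X(\ell n)),
\end{equation}
whose terms are nonstationary and long range dependent even if the $X(n)$ are i.i.d.

Central limit theorems for \eqref{1.1} are due to Kifer \cite{Ki} and to Kifer and Varadhan \cite{KV}. Hafouta and Kifer \cite{HK} obtained the first convergence rates for dependent $X(n)$. Their martingale method gives $N^{-1/10}\ln N$ under exponential mixing and smaller powers under polynomial mixing. The best later result known to us is due to Hafouta \cite{Ha}, who used Stein's method. For bounded H\"older $F$ and exponential $\phi$-mixing he obtained $N^{-1/2}\ln^2N$ when $S_N$ is normalized by $\|S_N\|_2$, and $N^{-1/2+\ve}$ when it is normalized by means of the limiting variance. The rate $N^{-1/2}$ was known for independent $X(n)$ (see the introduction of \cite{Ha}).

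Logarithmic losses are familiar already for $\ell=1$. Tikhomirov \cite{Ti} proved the rate $N^{-1/2}\ln^2N$ for stationary exponentially strongly mixing sequences; see \cite{WH} for recent nonstationary results. The rate $N^{-1/2}$ holds for Harris chains \cite{Bo}, for bounded stationary $\phi$-mixing sequences \cite{Ri} and for functions of i.i.d. sequences \cite{Ji1,Ji2}. Its validity for general stationary strongly mixing sequences is recorded as unsolved in \cite{LS}, and we have not found a solution in the literature.

The natural conjecture is that the rate for \eqref{1.1} is $N^{-1/2}$ whenever the mixing is fast enough. We prove this in the setting of \cite{Ha}, and with polynomial in place of exponential mixing. We disprove it in the setting of \cite{KV,HK}, where only two-dimensional distributions are assumed stationary. For exponentially absolutely regular processes we find the correct order, which is $N^{-1/2}\ln^{1/4}N$. Under the type of mixing used in \cite{HK} we raise the exponent from $1/10$ to $1/2-\ve$. Finally, for $\ell=1$ we show that strict stationarity restores the rate $N^{-1/2}$, which answers the question from \cite{LS} for sequences with sufficiently many moments.

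Section \ref{sec2} contains the assumptions and the statements. General lemmas are collected in Section \ref{sec3}, and Section \ref{sec4} deals with the variance and with degenerate components of $F$. The upper bounds for arbitrary $\ell$ are proved in Section \ref{sec5}. The counterexample and the strictly stationary case occupy Section \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

\subsection{Setup and assumptions}

Let $X(n)$, $n\geq0$, be integrable random vectors in $\bbR^\wp$, and let $\cF_{i,j}$, $-\infty\leq i\leq j\leq\infty$, be $\sig$-algebras which increase with the interval $[i,j]$. The coefficients of strong mixing, absolute regularity and $\phi$-mixing are
\begin{gather*}
\al(n)=\sup|P(A\cap B)-P(A)P(B)|,\qquad \phi(n)=\sup|P(B|A)-P(B)|,\\
b(n)=\sup\tfrac12\sum_{i,j}|P(A_i\cap B_j)-P(A_i)P(B_j)|.
\end{gather*}
The suprema are over $s$, over events $A\in\cF_{-\infty,s}$, $B\in\cF_{s+n,\infty}$, and over finite partitions $\{A_i\},\{B_j\}$ measurable with respect to these $\sig$-algebras. We have $\al\leq b\leq\phi$ (see \cite{Br}). Put
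\[
X_r(n)=E(X(n)|\cF_{n-r,n+r}),\qquad \be(q,r)=\sup_n\|X(n)-X_r(n)\|_q.
\]
Following \cite{KV,HK}, we assume that
\begin{equation}\label{2.1}
X(n)\sim\mu\ \text{ and the law of }(X(n),X(n'))\text{ depends only on }n-n'.
\end{equation}
We also assume that $\int Fd\mu^\ell=0$ and that, for some $K,\iota>0$ and $0<\ka\leq1$,
\begin{equation}\label{2.2}
|F(x)|\leq K(1+|x|^\iota),\qquad |F(x)-F(y)|\leq K(1+|x|^\iota+|y|^\iota)|x-y|^\ka.
\end{equation}
Each result uses one of the following conditions.

\begin{assumption}\label{assA}
$E|X(0)|^\la<\infty$ and $\al(n)+\be(1,n)=O(n^{-\la})$.
\end{assumption}

\begin{assumption}\label{assB}
All moments of $X(0)$ are finite and $b(n)+\be(1,n)=O(e^{-cn})$ for some $c>0$. If $\ell=1$ then $b(n)$ may be replaced by $\al(n)$.
\end{assumption}

\begin{assumption}\label{assC}
$|F|\leq K$, $|F(x)-F(y)|\leq K|x-y|^\ka$ and $\phi(n)+\be(\infty,n)=O(n^{-\la})$.
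\end{assumption}

The coefficients $\varpi_{q,p}$ of \cite{KV,HK} satisfy $\al(n)\leq\varpi_{q,p}(n)\leq C\al(n)^{1/p-1/q}$ for $q>p$. Thus Assumption \ref{assA} follows from Assumption 2.1 of \cite{HK} when the moment and decay exponents there are at least $\la$. Assumption \ref{assC} is the hypothesis of \cite{Ha} with polynomial rates. It covers Doeblin chains, and H\"older observables of mixing subshifts of finite type, expanding maps and Axiom A diffeomorphisms with Gibbs measures.

We use the decomposition $F=F_1(x_1)+...+F_\ell(x_1,...,x_\ell)$ from \cite{KV}, where
\[
F_i=\int Fd\mu(x_{i+1})\cdots d\mu(x_\ell)-\int Fd\mu(x_i)\cdots d\mu(x_\ell).
\]
The functions $F_i$ are as regular as $F$, and
\begin{equation}\label{2.3}
\int F_i(x_1,...,x_i)d\mu(x_i)=0\quad\text{for all }x_1,...,x_{i-1}.
\end{equation}

\subsection{Statement of main results}

The limit $\sig^2=\lim N^{-1}\Var S_N$ exists (see Lemma \ref{lem4.1}), and we assume throughout that $\sig>0$. With $\Phi$ the standard normal distribution function, set
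\[
\Delta(S)=\sup_x|P(S\leq x\sig\sqrt N)-\Phi(x)|,\qquad\Delta_N=\Delta(S_N).
\]

\begin{theorem}\label{thmC}
There is $\la=\la(\ell,\ka)$ such that under Assumption \ref{assC},
\[
\Delta_N=O(N^{-1/2}).
\]
\end{theorem}

This order is optimal, since an integer valued $S_N$ with variance $O(N)$ has an atom of size at least $cN^{-1/2}$. The next two theorems determine the rate under absolute regularity. Here $F$ may be unbounded.

\begin{theorem}\label{thmB}
Under Assumption \ref{assB},
\[
\Delta_N=O(N^{-1/2}\ln^{1/4}N).
\]
\end{theorem}

\begin{theorem}\label{thmE}
There is a sequence of pairwise independent random variables $X(n)$ with $P(X(n)=\pm1)=1/2$ whose natural $\sig$-algebras satisfy $b(n)=O(e^{-n/3})$ and such that, for any $\ell$ and $F(x_1,...,x_\ell)=x_1$, we have $\sig=1$ and
\[
\limsup_{N\to\infty}\frac{\sqrt N\,\Delta_N}{\ln^{1/4}N}>0.
\]
\end{theorem}

This sequence satisfies \eqref{2.1} and all hypotheses of Theorem 2.5 (the Berry-Esseen estimate) of \cite{HK}, with exponential rates. In particular, $\ve$ cannot be removed from the following estimate.

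\begin{theorem}\label{thmA}
For each $\ve>0$ there is $\la=\la(\ve,\ell,\wp,\iota,\ka)$ such that under Assumption \ref{assA}, $\Delta_N=O(N^{-1/2+\ve})$.
\end{theorem}

On the other hand, the sequence in Theorem \ref{thmE} cannot be strictly stationary.

\begin{theorem}\label{thmD}
There is an absolute constant $\la$ with the following property. Let $X(n)$ be a real, centered, strictly stationary sequence with $E|X(0)|^\la<\infty$, whose natural $\sig$-algebras satisfy $\al(n)=O(n^{-\la})$. If $S_N=X(1)+...+X(N)$ and $\sig>0$, then $\Delta_N=O(N^{-1/2})$.
\end{theorem}

By Lemma \ref{lem4.1}, all these bounds remain true with $\Var S_N$ in place of $\sig^2N$.

We now describe the method. At frequencies $|t|\leq N^{-1/10}$ we use the differential equation of Stein \cite{St} and Tikhomirov \cite{Ti}. The difficulty lies in the higher frequencies. For Theorems \ref{thmC} and \ref{thmD} we split them into dyadic ranges $|t|\asymp1/h$ and argue by downward induction on $h$. The estimates at larger scales give a concentration inequality for $S_N$, which localizes the error at the scale $h$. The gain at this scale comes from conditioning on the past in Theorem \ref{thmC}, and from van der Corput's averaging over shifts in Theorem \ref{thmD}. For Theorem \ref{thmB} we show that $Ee^{itS_N}$ is negligible up to $|t|=c\ln^{-1/4}N$. This uses a \emph{lower} bound for the characteristic function of a block of length about $\ln N$, which allows such a block to be removed from the sum at a controlled cost. In Theorem \ref{thmE} this characteristic function is made to vanish.

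\section{Auxiliary estimates}\label{sec3}

In the proofs we suppose that the polynomial hypotheses hold for every $\la$. We write $\del(r)$ for any quantity which is $O((1+r)^{-A})$ for every $A$, and $p$ for an arbitrary finite exponent. Each theorem uses only finitely many values of $A$ and $p$, determined by the parameters in its statement, and so a finite $\la$ suffices. The constants $C,c>0$ do not depend on $N$ or on the running parameters, and $N$ is large. For complex variables $\Cov(\xi,\xi')=E\xi\xi'-E\xi E\xi'$.

Let $Y_{i,n}=F_i(X(n),...,X(in))$, and let $Y^r_{i,n}$ be the same expression with $X_r$ in place of $X$. By \eqref{2.2}, H\"older's inequality and interpolation,
\begin{equation}\label{3.1}
\|Y_{i,n}\|_p\leq C,\qquad\|Y_{i,n}-Y^r_{i,n}\|_p\leq\del(r).
\end{equation}
Under Assumption \ref{assC} we may take $p=\infty$, and under Assumption \ref{assB} we may take $\del(r)=Ce^{-cr}$. A \emph{local variable} is a function of boundedly many vectors $X(s)$ or $X_r(s)$ which satisfies \eqref{2.2} with fixed constants (it is bounded and H\"older under Assumption \ref{assC}). The numbers $s$ are its \emph{times}. Products of boundedly many local variables are local.

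The first lemma is a version of Corollary 3.6 in \cite{KV} and Lemma 3.2 in \cite{Ha}.

\begin{lemma}\label{lem3.1}
Let $\Gamma(U,V)$ be a local variable, where $U$ is $\cF_{-\infty,s}$-measurable and $V$ is $\cF_{s+g,\infty}$-measurable. Put $\hat\Gamma(u)=E\Gamma(u,V)$. Then
\[
\|E(\Gamma(U,V)|\cF_{-\infty,s})-\hat\Gamma(U)\|_p\leq\del(g).
\]
For any bounded measurable $\Gamma$ of any number of variables, the same difference is at most $C\phi(g)\sup|\Gamma|$ almost surely.
\end{lemma}

\begin{proof}
The second assertion is the lemma from \cite{Ha}. For the first, let $d=\dim U$ and $R=g^A$. The event $|U|>R$ contributes at most $C/R$. On its complement round $U$ to the lattice $R^{-1}\mathbb Z^d$, at the cost $CR^{-\ka}$. For each of the $CR^{2d}$ lattice points $u$ apply the standard inequality $\|E(\xi|\cF_{-\infty,s})-E\xi\|_p\leq C\al(g)^{1/(2p)}\|\xi\|_{2p}$ to $\xi=\Gamma(u,V)$. These terms add up to at most $CR^{2d+\iota}\al(g)^{1/(2p)}$.
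\end{proof}

We will use two consequences, both called \emph{decoupling}. First, divide the times of a local variable (with $r\leq g/3$) into groups at mutual distances at least $g$. The groups may interlace. Then making the groups independent changes the expectation by $\del(g)$. To see this, approximate with radius $[g/3]$ and apply Lemma \ref{lem3.1} between consecutive runs of times, first for all groups together and then for each group separately.

Second, take $s$ intervals at mutual distances at least $g$, divided into groups, and random elements measurable with respect to the corresponding $\sig$-algebras. By the same iteration and the definition of $b$, making the groups independent changes the joint law by at most $2sb(g)$ in total variation. For expectations of \emph{products} of factors attached to the separate intervals, strong mixing suffices in place of absolute regularity.

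\begin{lemma}\label{lem3.2}
Let $W_1,...,W_M$ be centered local variables with $r\leq g/3$. Suppose that for each $i$ at most $D$ of the $W_j$ have a time within $g$ of a time of $W_i$. Then $\|\sum W_j\|_p\leq C\sqrt{MD}+M\del(g)$.
\end{lemma}

\begin{proof}
Let $p$ be even and $D\leq M$, and expand the $p$-th power. A term with an isolated factor is $\del(g)$ by decoupling. There are at most $C(MD)^{p/2}$ other terms.
\end{proof}

The next lemma is an approximate form of Heinrich's factorization \cite{He}.

\begin{lemma}\label{lem3.3}
Let $U_1,...,U_n$ be real centered variables, and let $U_j=0$ for $j\leq0$. Put $z_j=e^{itU_j}-1$ and $P_j=e^{it(U_1+...+U_j)}$. Suppose that $D\geq2$, that $\tau$ is less than a small absolute constant, and that for all $j$,
\begin{gather*}
\|tU_j\|_3\leq\tau,\qquad E|z_j\cdots z_{j-u+1}|\leq\tau^u\quad(u\leq D+1),\\
|\Cov(z_j\cdots z_{j-u+1},P_{j-u-1})|\leq\eta\quad(u\leq D).
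\end{gather*}
Then there are numbers $\te_j=1-\frac{t^2}2E(U_j^2+2U_jU_{j-1})+O(\tau^3)$ such that
\[
|EP_n-\te_1\cdots\te_n|\leq2(\tau^{D+1}+D\eta)\sum_{j=1}^n|\te_{j+1}\cdots\te_n|.
\]
\end{lemma}

\begin{proof}
Repeated use of $P_j=P_{j-1}+z_jP_{j-1}$ gives
\begin{equation}\label{3.2}
P_j=\sum_{u=0}^Dz_j\cdots z_{j-u+1}P_{j-u-1}+z_j\cdots z_{j-D}P_{j-D-1}.
\end{equation}
Let $f_j=EP_j$, $a_{j,u}=Ez_j\cdots z_{j-u+1}$ and $\eta'=\tau^{D+1}+D\eta$. Then
\[
\Big|f_j-f_{j-1}-\sum_{u=1}^Da_{j,u}f_{j-u-1}\Big|\leq\eta'.
\]
By Taylor's formula, $a_{j,1}=-\frac{t^2}2EU_j^2+O(\tau^3)$ and $a_{j,2}=-t^2EU_jU_{j-1}+O(\tau^3)$. Define $\te_j=1$ for $j\leq0$ and $\te_j=1+\sum_{u=1}^Da_{j,u}/(\te_{j-1}\cdots\te_{j-u})$ for $j\geq1$. By induction $|\te_j-1|\leq3\tau^2$, and so $\te_j=1+a_{j,1}+a_{j,2}+O(\tau^3)$. For $d_j=f_j-\te_jf_{j-1}$ we have
\[
|f_{j-u-1}-f_{j-1}/(\te_{j-1}\cdots\te_{j-u})|\leq u2^u\max_{i<j}|d_i|.
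\]
Hence $|d_j|\leq\eta'+\frac12\max_{i<j}|d_i|$. Thus $|d_j|\leq2\eta'$, and the lemma follows.
\end{proof}

The last lemma provides a stopped telescoping expansion.

\begin{lemma}\label{lem3.4}
Let $\xi_j,R_j$, $j\leq n$, be complex random variables with $|\xi_j|=1$, $|R_j|\leq M$ and $E|R_j|^2\leq1-\gam$, where $M\geq1$ and $0<\gam<1$. Suppose that $|\Cov(H,|R_j|^2)|\leq\eta$ for every function $H$ of $|R_1|,...,|R_{j-1}|$ with $|H|\leq1$. Let $\Lambda\geq2$, $n\geq2\gam^{-1}\ln\Lambda$ and $n^3\Lambda^4\eta\leq1$. Put $\Pi_0=1$ and $\Pi_u=R_1\cdots R_u\bbI\{\max_{j\leq u}|R_1\cdots R_j|\leq\Lambda\}$. Then
\[
\xi_1\cdots\xi_n=\sum_{u=1}^n\Pi_{u-1}(\xi_u-R_u)\xi_{u+1}\cdots\xi_n+\cE,
\]
where $\sum_u\|\Pi_{u-1}\|_2\leq3/\gam$, $|\cE|\leq M\Lambda$ and $E|\cE|\leq4/\Lambda$.
\end{lemma}

\begin{proof}
Let $O_u=\Pi_{u-1}R_u-\Pi_u$. The identity holds with $\cE=\Pi_n+\sum_uO_u\xi_{u+1}\cdots\xi_n$. At most one of $\Pi_n,O_1,...,O_n$ is nonzero, and $\Lambda<|O_u|\leq M\Lambda$ whenever $O_u\neq0$. Moreover,
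\[
E|\Pi_u|^2+E|O_u|^2=E|\Pi_{u-1}R_u|^2\leq(1-\gam)E|\Pi_{u-1}|^2+\Lambda^2\eta.
\]
Therefore $E|\Pi_u|^2\leq(1-\gam)^u+n\Lambda^2\eta$ and $\sum E|O_u|^2\leq2$. This gives the first bound, and also $E|\cE|\leq\|\Pi_n\|_2+\Lambda^{-1}\sum E|O_u|^2\leq4/\Lambda$.
\end{proof}

\section{Limiting variance}\label{sec4}

Put $d(n,n')=\min_{1\leq i,j\leq\ell}|in-jn'|$. For a given $n$, at most $C(D+1)$ numbers $n'$ satisfy $d(n,n')\leq D$. We call a sum
\[
S=\sum_{i\leq\ell}\sum_{n\leq N}w_{i,n}(Y_{i,n}-EY_{i,n}),\qquad0\leq w_{i,n}\leq1,
\]
\emph{admissible} if $\|S-S_N\|_2\leq C$.

\begin{lemma}\label{lem4.1}
We have $|EY_{i,n}|\leq\del(n)$ and $\Var S_N=\sig^2N+O(N^{2/5})$. Every admissible sum satisfies $ES^2=\sig^2N+O(\sqrt N)$ and $|ES^3|\leq CN$.
\end{lemma}

\begin{proof}
The first bound follows from decoupling and \eqref{2.3}. The covariance of the $n$-th and $n'$-th terms of $S_N$ is at most $\del(d(n,n'))$. Let $m=N^{1/5}$ and let $C_1$ be large. The pairs with $d(n,n')>m$ or $\min(n,n')\leq C_1m$ contribute $O(m^2)$.

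For every other pair there are unique coprime $i,j\leq\ell$ such that $u=in-jn'$ satisfies $|u|\leq m$. The times then split into pairs $\{sin,sjn'\}$ and singletons, at mutual distances at least $m$. By decoupling and \eqref{2.1}, the covariance equals $c_{i,j}(u)+\del(m)$, where $c_{i,j}(u)$ does not depend on $n,n',N$. Letting $n,n'\to\infty$ with $u$ fixed shows that $|c_{i,j}(u)|\leq\del(|u|)$. There are $N/\max(i,j)+O(m)$ pairs with given $i,j,u$. This proves the variance formula with $\sig^2=\sum c_{i,j}(u)/\max(i,j)$, and the formula for $ES^2$ follows.

For a triple $n_1,n_2,n_3$ let $D=\max_i\min_{j\neq i}d(n_i,n_j)$. Its contribution to $ES^3$ is at most $\del(D)$, and at most $CN(D+1)^2$ triples have a given value of $D$.
\end{proof}

As in \cite{HK}, let $X^{(1)},X^{(2)},...$ be independent copies of the process, together with its $\sig$-algebras, and put $Z_{i,n}=F_i(X^{(1)}(n),...,X^{(i)}(in))$. By \eqref{2.1} and \eqref{2.3}, $EZ_{i,n}Z_{i,n'}=c_i(n-n')$ with $|c_i(u)|\leq\del(|u|)$. Set $s_i^2=\sum_{u\in\mathbb Z}c_i(u)$.

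\begin{lemma}\label{lem4.2}
If $s_i=0$, then for all finitely supported weights $|w_n|\leq1$, $n\in\mathbb Z$, which vanish for $n<a$, where $a\geq1$,
\[
\Big\|\sum w_nY_{i,n}\Big\|_2^2\leq C\sum(w_{n+1}-w_n)^2+\del(a).
\]
\end{lemma}

\begin{proof}
We claim that $|EY_{i,n}Y_{i,n'}-c_i(n-n')|\leq\del(n')$ for $n\leq n'$. If $n'-n\leq n/(4\ell)$, decouple the pairs $\{jn,jn'\}$. Otherwise the time $in'$ is at distance at least $cn'$ from all the others, and both terms are $\del(n')$ by \eqref{2.3}. It remains to note that for $s_i=0$,
\[
\sum_{n,n'}w_nw_{n'}c_i(n-n')=-\frac12\sum_uc_i(u)\sum_n(w_{n+u}-w_n)^2\leq C\sum_n(w_{n+1}-w_n)^2.\qedhere
\]
\end{proof}

If all $s_i$ vanished, then $\|S_N\|_2$ would be bounded, contrary to $\sig>0$. \emph{From now on $k$ denotes the largest index with $s_k>0$.} The components with $i>k$ can be largely removed.

\begin{lemma}\label{lem4.3}
There are admissible sums $S^{(1)},S^{(2)}$, with $w_{i,n}=1$ for $i\leq k$, which have the following properties.

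(i) In $S^{(1)}$ all times of the terms with $i>k$ are at most $N/2$. For every $\ve>0$ we have $P(|S_N-S^{(1)}|>N^\ve)=O(1/N)$. Under Assumption \ref{assC}, $N^\ve$ can be replaced by a constant.

(ii) In $S^{(2)}$ the only times in the interval $((k-\frac34)N,(k-\frac14)N)$ are the last times $kn$ of the terms $Y_{k,n}$, and $P(|S_N-S^{(2)}|>C)=O(1/N)$.
\end{lemma}

\begin{proof}
Centering changes the sums by $O(1)$. For (ii), subtract $\sum_{i>k}\sum_nw_nY_{i,n}$, where $w$ is a trapezoid which equals $1$ on $[\frac N{4\ell},N-\frac N{4k}]$ and vanishes outside $[\frac N{8\ell},N]$. By Lemma \ref{lem4.2} the subtracted sum has $L^2$ norm $O(N^{-1/2})$.

For (i), subtract the sums $B_i=\sum_{a_0<n\leq N}Y_{i,n}$, $i>k$, where $a_0=[N/(2\ell)]$. Let $w_u=(1-|u|/L)_+$ with $L=[N/(4\ell)]$. For $a\in\{a_0,N\}$ put
\[
V_a^-=\sum_{n\leq a}w_{n-a}Y_{i,n},\qquad V_a^+=\sum_{n>a}w_{n-a}Y_{i,n},\qquad E_a=E(\cdot|\cF_{-\infty,ia}).
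\]
By Lemma \ref{lem4.2}, both $V_a^-+V_a^+$ and $V^-_{a_0}+B_i+V_N^+$ have $L^2$ norm $O(N^{-1/2})$. By \eqref{3.1}, $\|Y_{i,n}-E_aY_{i,n}\|_p\leq\del(a-n)$ for $n\leq a$. By Lemma \ref{lem3.1} and \eqref{2.3}, $\|E_aY_{i,n}\|_p\leq\del(n-a)$ for $n>a$. Thus in the identity
\[
V_a^-=(V_a^--E_aV_a^-)-E_aV_a^++E_a(V_a^-+V_a^+)
\]
the first two terms are bounded in $L^p$, with $p=\infty$ allowed under Assumption \ref{assC}. The last term is $O(N^{-1/2})$ in $L^2$. Hence $V_a^+$ and $B_i$ also split into two such parts, and Markov's inequality completes the proof.
\end{proof}

If $P(|S_N-S|>u)=O(1/N)$ with $u\geq1$, then $\Delta_N\leq\Delta(S)+Cu/\sqrt N$. So it suffices to estimate $\Delta(S^{(1)})$ for Theorems \ref{thmC} and \ref{thmA}, and $\Delta(S^{(2)})$ for Theorem \ref{thmB}.

\section{Convergence estimates}\label{sec5}

Let $S$ be admissible and $f(t)=Ee^{itS}$. Fix an even probability density $\cK$, positive on $[-1,1]$, whose Fourier transform $\hat\cK$ is smooth and supported in $[-1,1]$. The smoothing inequality states that for $h>0$,
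\begin{equation}\label{5.1}
\Delta(S)\leq C\sup_x\Big|\int e^{-itx}\frac{f(t)-e^{-\sig^2Nt^2/2}}t\hat\cK(ht)dt\Big|+\frac{Ch}{\sqrt N}.
\end{equation}
(See \cite[XVI.3]{Fe}; the proof there uses only that most of the mass of the kernel lies in a bounded interval.)

\subsection{Low frequencies}

\begin{proposition}\label{prop5.1}
Suppose that Assumption \ref{assB} or \ref{assC} holds, or that $\ell=1$ and Assumption \ref{assA} holds. Let $m=[N^{1/100}]$ and $|t|\leq N^{-1/10}$. Then
\begin{equation}\label{5.2}
|f(t)-e^{-\sig^2Nt^2/2}|\leq C(N|t|^3+\sqrt Nt^2)e^{-cNt^2}+C|t|N^{-3}.
\end{equation}
If $|G|\leq1$ and $G$ is measurable with respect to $\bigvee_{j\leq\ell}\cF_{jN-m,jN+m}$, then
\begin{equation}\label{5.3}
|EGe^{itS}-f(t)EG|\leq Cm|tf(t)|+CN^{-3}.
\end{equation}
For $\ell=1$ this also holds for $G=G^-G^+$, where $|G^\pm|\leq1$, $G^-$ is $\cF_{-m,m}$-measurable and $G^+$ is $\cF_{N-m,N+m}$-measurable.
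\end{proposition}

\begin{proof}
Replacing $X$ by $X_m$ and recentering changes $S$ by $\del(N)$ in $L^p$. So we may assume that $S=\sum_{n\leq N}Y_n$, where $Y_n$ is centered and measurable with respect to $\bigvee_j\cF_{jn-m,jn+m}$.

Start either with $G_0=Y_n$ and $I_0=\{n\}$, or with $G_0=G$ and $I_0=\{N\}$ ($I_0=\{0,N\}$ in the last case). Let $I_{u+1}$ consist of the $n'\in[0,N]$ with $d(n',I_u)\leq3m$. Each $I_u$ is a union of boundedly many intervals of length $O(m)$, with constants depending on $u$. With $Y_0=0$, put
\[
T_u=\sum_{n'\in I_u}Y_{n'},\qquad G_{u+1}=(G_u-EG_u)(1-e^{-itT_{u+1}}).
\]
Then $\|G_u\|_p\leq C_u(|t|m)^u$. Decoupling gives $\Cov(G_u,e^{it(S-T_{u+1})})=\del(N)$. For $\ell=1$ strong mixing suffices here, since both variables are sums of boundedly many products of factors attached to separate intervals. Hence
\[
EG_ue^{itS}=f(t)EG_u+EG_{u+1}e^{itS}+\del(N).
\]
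Since $|t|m\leq N^{-9/100}$, iteration gives
\begin{equation}\label{5.4}
EG_0e^{itS}=f(t)\sum_{u<50}EG_u+O(N^{-4}).
\end{equation}
This proves \eqref{5.3}.

For $G_0=Y_n$, Taylor's formula shows that the sum in \eqref{5.4} equals
\[
itEY_nT_1-\tfrac{t^2}2EY_n(2T_1T_2-T_1^2)+O(|t|^3m^3).
\]
By decoupling, $EY_n(S-T_1)$, $EY_n(S-T_1)^2$ and $EY_nT_1(S-T_2)$ are $\del(N)$. So the two expectations above are $EY_nS$ and $EY_nS^2$, up to $\del(N)$. Summing over $n$, and using Lemma \ref{lem4.1} and $|t|m^3\leq1$, we obtain
\[
f'(t)=\pi(t)f(t)+O(N^{-3}),\qquad\pi(t)=-tES^2+O(Nt^2).
\]
As $t\operatorname{Re}\pi(t)\leq0$, it follows that $f(t)=\exp\int_0^t\pi+O(|t|N^{-3})$. This yields \eqref{5.2}.
\end{proof}

By \eqref{5.2}, the frequencies $|t|\leq N^{-1/10}$ contribute $O(N^{-1/2})$ to \eqref{5.1}.

\subsection{Conditioning on the past}

Let $Q$ be a function of the variables $Y^r_{k,s}$, $s\in J$. We write $\hat Q$ for the result of integrating out the last arguments $X_r(ks)$, $s\in J$, with respect to their joint law, while all other arguments are kept fixed. For $k=1$ this is $EQ$.

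\begin{lemma}\label{lem5.2}
Fix $0<\ve\leq1/20$. For large $h$ let $r=[h^\ve]$, $g=3r$ and $L=ng$, where $h^2/2\leq n\leq2h^2$. Let $a\geq0$, and let $a\geq2\ell L$ if $k>1$. Put $T=\sum_{a<s\leq a+L}Y^r_{k,s}$ and $\cP=\cF_{-\infty,ka+r}$. Then for $1/2\leq|t|h\leq2$,
\[
E|E(e^{itT}|\cP)|\leq\del(h).
\]
Under Assumption \ref{assC} there is an event $\Omega_h\in\bigvee_{j<k}\cF_{ja-r,j(a+L)+r}$, not depending on $t$, such that $P(\Omega_h)\leq\del(h)$ and $|E(e^{itT}|\cP)|\leq\bbI_{\Omega_h}+\del(h)$ almost surely.
\end{lemma}

\begin{proof}
Split $T$ into consecutive block sums $T_1,...,T_n$ of length $g$, and put $\cP_j=\cF_{-\infty,k(a+jg)+r}$. The first $k-1$ arguments of all summands are $\cP$-measurable. Fix $D\geq2$. Let $Q$ be $T_j$, $T_jT_{j'}$, or the exponential of $it$ times a sum of at most $D$ blocks. If all blocks in $Q$ have indices at least $s+2$, where $s\geq0$, then
\begin{equation}\label{5.5}
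\|E(Q|\cP_s)-\hat Q\|_p\leq\del(h).
\end{equation}
Under Assumption \ref{assC} this follows from Lemma \ref{lem3.1}, with $p=\infty$. Otherwise, expand the exponential to an arbitrary fixed order $A$. The remainder is $O((g/h)^A)$ in $L^p$, and Lemma \ref{lem3.1} applies to each monomial. By \eqref{2.3} we also have $\|\hat T_j\|_p\leq\del(h)$, again with $p=\infty$ under Assumption \ref{assC}.

Let $U_j=T_j-E(T_j|\cP)$, $U_0=0$ and $\tau=h^{2\ve-1}$. Put
\[
v_j=E(U_j^2+2U_jU_{j-1}|\cP),\qquad\hat v=\sum_{j\geq3}\big(\widehat{T_j^2}+2\widehat{T_jT_{j-1}}\big).
\]
We have $\|tU_j\|_p\leq Ch^{\ve-1}$. By this, \eqref{5.5} and Markov's inequality, the following statements hold outside a $\cP$-measurable event of probability $\del(h)$. Under Assumption \ref{assC} they hold almost surely.
\begin{itemize}
\item The hypotheses of Lemma \ref{lem3.3} are satisfied under $P(\cdot|\cP)$, with this $\tau$ and with $\eta=h^{-D}$. (Use H\"older's inequality for the products of the $z_j$, and expand them into exponentials for the covariances.)
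\item $|E(U_jU_{j'}|\cP)|\leq n^{-2}$ for $|j-j'|\geq2$, and $|\sum_{j\geq3}v_j-\hat v|\leq1$.
\end{itemize}
Up to $O(1+\tau^2/t^2)$, the sum $\sum_{j>s}v_j$ is the conditional variance of $\sum_{j>s}U_j$, so $t^2\sum_{j>s}v_j\geq-C$. Since $n\tau^3\leq1$, we get $|\te_{s+1}\cdots\te_n|\leq C$ for all $s$. Lemma \ref{lem3.3} now gives
\[
|E(e^{itT}|\cP)|\leq Ce^{-t^2\hat v/2}+Cn(\tau^{D+1}+h^{-D}).
\]
By decoupling, $E\hat v=s_k^2(L-2g)+\del(h)$. The variable $\hat v$ is a sum of $O(Lg)$ local variables, and Lemma \ref{lem3.2} gives $\|\hat v-E\hat v\|_p\leq C\sqrt{Lg^3}$. So $\Omega_h=\{\hat v<s_k^2L/2\}$ has probability $\del(h)$, while $t^2\hat v\geq ch^\ve$ outside $\Omega_h$. As $D$ is arbitrary, the lemma follows.
\end{proof}

Let $S=S^{(1)}$ and $h\leq N^{1/2-\ve}$, and apply the lemma with $n=\lceil h^2\rceil$ and $a=N-L$. Here $L=o(N)$. By \eqref{3.1} with radius $r+k(a-s)$, the term $Y_{k,s}$, $s\leq a$, is within $\del(r+a-s)$ of a $\cP$-measurable variable. The terms with $i\neq k$ have times at most $(k-\frac12)N$. Therefore
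\begin{equation}\label{5.6}
S=S'+T+S'',\qquad S'\text{ is }\cP\text{-measurable},\quad\|S''\|_p\leq\del(h),
\end{equation}
with $p=\infty$ under Assumption \ref{assC}. In particular,
\begin{equation}\label{5.7}
E|E(e^{itS}|\cP)|\leq\del(h)\quad\text{for }1/2\leq|t|h\leq2.
\end{equation}

\subsection{Proof of Theorem \ref{thmA}}

Let $S=S^{(1)}$, let $\ve$ be small and put $m=[N^\ve]$. By \eqref{5.7}, $|f(t)|\leq\del(N)$ for $N^{\ve-1/2}\leq|t|\leq N^{-\ve}$. We claim that for $|t|\leq N^{\ve-1/2}$,
\begin{equation}\label{5.8}
|f(t)-e^{-\sig^2Nt^2/2}|\leq Cm^2(|t|+\sqrt Nt^2+N|t|^3).
\end{equation}
Then \eqref{5.1} with $h=N^\ve$ gives $\Delta(S)\leq CN^{5\ve-1/2}$, which proves the theorem.

We obtain \eqref{5.8} by Lindeberg's method. For $s\leq\ell N$ let $\zeta_s$ be the sum of $w_{i,n}Y^m_{i,n}$ over the pairs with $in=s$ and $4m<n\leq N$. By Lemma \ref{lem3.1} and \eqref{2.3}, $\|E(\zeta_s|\cF_{-\infty,s-2m})\|_p\leq\del(N)$. Put
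\[
\Sigma_s=\sum_{j\leq s}\zeta_j,\quad W_s=\zeta_s^2+2\zeta_s(\Sigma_{s-1}-\Sigma_{s-3m}),\quad V_s=\sum_{j\leq s}W_j,\quad v=EV_{\ell N}.
\]
Then $\|S-\Sigma_{\ell N}\|_2\leq Cm$ and $EV_s=E\Sigma_s^2+\del(N)$. Hence $v=\sig^2N+O(m\sqrt N)$. Also $EV_s\leq v+Cm^2$, because $|E\Sigma_s(\Sigma_{\ell N}-\Sigma_s)|\leq Cm^2$. By Lemma \ref{lem3.2}, $\|V_s-EV_s\|_p\leq Cm^2\sqrt N$. Consequently $P(\max_st^2(V_s-v)>2)\leq\del(N)$.

Let $\omega$ be a bounded smooth function with bounded derivatives such that $\omega(y)=e^{-y}$ for $y\geq-1$. Put $M_s=e^{it\Sigma_s}\omega(t^2(v-V_s)/2)$. In the Taylor expansion of $M_s-M_{s-1}$ the terms of order $t^2$ cancel outside the above event, by the choice of $W_s$. This leaves
\[
\|M_s-M_{s-1}-it\zeta_sM_{s-3m}\|_1\leq C|t|^3m^2+t^2\del(N).
\]
Since $M_{s-3m}$ is $\cF_{-\infty,s-2m}$-measurable, summation gives
\[
|EM_{\ell N}-e^{-vt^2/2}|\leq CN|t|^3m^2+|t|\del(N).
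\]
Finally, $E|M_{\ell N}-e^{it\Sigma_{\ell N}}|\leq Ct^2m^2\sqrt N$, and \eqref{5.8} follows. \qed

\subsection{Dyadic decomposition and proof of Theorem \ref{thmC}}

In this subsection $h,h_0,H$ are powers of $2$, and $h_*$ is the least power of $2$ which is at least $2N^{1/10}$. Consider the functions
\[
\psi(y)=\int u(s)e^{isy}ds,\qquad\operatorname{supp}u\subset\{1/2\leq|s|\leq2\},\quad\|u\|_{C^2}\leq1.
\]
They satisfy $|\psi(y)|\leq C(1+|y|)^{-2}$ and $|\psi'|\leq C$. For a bounded variable $G$ set
\[
q(G,h)=\sqrt N\sup_{\psi,x}|EG\psi((S-x)/h)|.
\]

\begin{lemma}\label{lem5.3}
Let the hypotheses of Proposition \ref{prop5.1} hold, and let $h_0,H\leq h_*$. Then
\begin{equation}\label{5.9}
\sqrt N\Delta(S)\leq C\Big(h_0+\sum_{h_0\leq h<h_*}q(1,h)\Big).
\end{equation}
There are numbers $c_{H,x}=O(H)$, not depending on $G$, such that for $G$ as in \eqref{5.3},
\begin{equation}\label{5.10}
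\big|\sqrt NEG\cK((S-x)/H)-c_{H,x}EG\big|\leq C\Big(\frac{Hm}{\sqrt N}+\sum_{H\leq h<h_*}q(G,h)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. On the support of $\hat\cK(Ht)$ we have
\[
1=\chi(h_*t)+\sum_{H\leq h<h_*}(\chi(ht)-\chi(2ht)).
\]
Insert this into $EG\cK((S-x)/H)=\frac H{2\pi}\int\hat\cK(Ht)e^{-itx}E(Ge^{itS})dt$. After the substitution $t=s/h$, the term with index $h$ involves the function $\frac Hh\hat\cK(Hs/h)(\chi(s)-\chi(2s))$, which is bounded in $C^2$. So this term is at most $Cq(G,h)/\sqrt N$. For the term with $\chi(h_*t)$ use \eqref{5.3} and the bound $|f(t)|\leq Ce^{-cNt^2}+CN^{-3}$, which follows from \eqref{5.2}. This proves \eqref{5.10}.

The same decomposition of \eqref{5.1}, with $h_0$ in place of $H$, proves \eqref{5.9}. The functions are now $s^{-1}\hat\cK(h_0s/h)(\chi(s)-\chi(2s))$, and the Gaussian term is negligible for $|t|\geq1/h_*$.
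\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $S=S^{(1)}$ and $\cG=\bigvee_{j<k}\cF_{jN-m,jN+m}$. Let $q(h)$ be the supremum of $q(G,h)$ over $\cG$-measurable $G$ with $|G|\leq1$. By \eqref{5.9} it suffices to prove that
\begin{equation}\label{5.11}
q(h)\leq1/h\quad\text{for }h_0\leq h<h_*,
\end{equation}
with $h_0$ independent of $N$. We use \eqref{5.6} with $\ve=1/20$ and note that $\cG\subset\cP$. If $h>N^{1/1000}$, then \eqref{5.7} gives $q(h)\leq\sqrt N\del(h)\leq1/h$.

Now let $h\leq N^{1/1000}$, assume \eqref{5.11} at all larger scales, and put $H=h^4$. By \eqref{5.10}, for all $A\in\cG$ and all $x$,
\begin{equation}\label{5.12}
\sqrt NP(A\cap\{|S-x|\leq H\})\leq C(HP(A)+1/H).
\end{equation}
Since $\ell L+r\leq m$, we have $\Omega_h\in\cG$. Also $|S-S'|\leq CL\leq H/2$ when $h$ is large.

On the event $\{|S'-x|\leq2H\}\in\cP$ we have $|S-x|\leq3H$. There, by Lemma \ref{lem5.2} and \eqref{5.6},
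\[
|E(\psi((S-x)/h)|\cP)|\leq C\bbI_{\Omega_h}+\del(h).
\]
By \eqref{5.12}, this event contributes at most $H\del(h)+C/H$ to $q(h)$. On its complement $|S-x|>H$ and $|\psi((S-x)/h)|\leq Ch^2|S-x|^{-2}$. Summing \eqref{5.12} over intervals of length $H$ shows that the complement contributes at most $Ch^2/H$. Thus $q(h)\leq Ch^{-2}$, with $C$ independent of $N$, $h$ and $h_0$. This proves \eqref{5.11} for large $h_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $Z'_n$ be obtained from $Z_{k,n}$ by replacing $X^{(k)}$ with $X^{(k+1)}$. For an interval $I$ of integers put
\[
\rho(I)=E\exp\Big(it\sum_{n\in I}(Z_{k,n}-Z_n')\Big),\qquad v=2s_k^2.
\]
Conditioning on the first $k-1$ copies shows that $\rho(I)\geq0$.

\begin{lemma}\label{lem5.4}
There is $c_0>0$ such that for all small $t\neq0$ and $t^{-2}\leq|I|\leq e^{c_0/t^2}$,
\[
e^{-vt^2|I|}-e^{-c_0/t^2}\leq\rho(I)\leq e^{-vt^2|I|/4}+e^{-c_0/t^2}.
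\]
\end{lemma}

\begin{proof}
The coefficient $\al$ is subadditive over independent families \cite[Ch. 6]{Br}. So $Z_{k,n}-Z_n'$ is approximated exponentially fast with respect to an exponentially strongly mixing family. This sequence is centered and has covariances $2c_k(n-n')$. Splitting fourth moments at the largest gap shows that its sums over intervals $J$ have $L^4$ norm at most $C|J|^{1/2}$.

Let $a>0$ be small and $g=\lceil a/t^2\rceil$. Divide $I$ into blocks $I_j$ with $g\leq|I_j|\leq2g$. Let $U_j$ be the block sums of the approximations of radius $[g/3]$; they are centered by symmetry. The total approximation error is $O(|I|e^{-cg})$, and $\|tU_j\|_4\leq\tau/2$ with $\tau=C\sqrt a$. For $s$ pairwise nonadjacent blocks,
\[
E\prod|z_j|^2\leq(\tau/2)^{2s}+Cs4^se^{-cg}.
\]
This is at most $\tau^{2s}$ for $s\leq D+1$, if $D=[c'g]$ and $c'=c'(a)>0$ is small. Applying the Cauchy-Schwarz inequality to the odd and the even factors, we see that Lemma \ref{lem3.3} applies with $\eta=C2^De^{-cg}$. It gives $\te_j=1-vt^2|I_j|/2+O(t^2+a^{3/2})$. If $a$ is fixed small and $t$ is small, then
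\[
e^{-vt^2|I_j|}\leq|\te_j|\leq e^{-vt^2|I_j|/4}.
\]
All errors add up to at most $C|I|e^{-c''/t^2}$ for some $c''>0$, and we take $c_0=c''/3$.
\end{proof}

Let $S=S^{(2)}$. By \eqref{5.1} and \eqref{5.2}, it suffices to find $c_1>0$ such that
\begin{equation}\label{5.13}
|f(t)|\leq CN^{-2}\quad\text{for }N^{-1/10}\leq|t|\leq c_1\ln^{-1/4}N.
\end{equation}
Let $r=\lceil A\ln N\rceil$, with $A$ so large that the mixing and approximation errors at distance $r$ are $O(N^{-200})$. We may replace $X$ by $X_r$ in $S$. All intervals below lie in $(n_0,n_0+N^{1/4}]$, where $n_0=[(1-\frac1{2k})N]$. By Lemma \ref{lem4.3}(ii), the corresponding times $kn$ occur in $S$ only as the last times of the terms $Y_{k,n}$.

Put $\xi(I)=\exp(it\sum_{n\in I}Y^r_{k,n})$. Decoupling of the sets $I,2I,...,kI$ gives
\begin{equation}\label{5.14}
E|\hat\xi(I)|^2=\rho(I)+O(N^{-100}),\qquad E|\xi(I)-\hat\xi(I)|^2=1-\rho(I)+O(N^{-100}).
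\end{equation}
If $G$ is a function of the $X_r(s)$ with $s$ at distance at least $3r$ from $kI$, then
\begin{equation}\label{5.15}
|EG(\xi(I)-\hat\xi(I))|\leq CN^{-200}\sup|G|.
\end{equation}
For $\ell=1$, each $G$ to which we apply \eqref{5.15} is a product of a factor to the left of $I$ and a factor to the right of $I$. The other uses of decoupling below also concern products. So strong mixing suffices when $\ell=1$.

\emph{Choice of parameters.} Let
\[
g=\max(3r,\lceil t^{-2}\rceil),\qquad\gam=\tfrac12e^{-vt^2g},\qquad n_1=\lceil20\gam^{-1}\ln N\rceil.
\]
We have $1\leq t^2g\leq2+4At^2\ln N$. This has two consequences. First, $\gam=N^{-o(1)}$. Second, since $\ln N\leq c_1^4t^{-4}$, we can choose $c_1$ so that $vt^2g\leq c_0/(5t^2)$. This is the step which produces the exponent $1/4$. It gives $e^{-c_0/t^2}=o(\gam^4)$.

Fix an integer $M_0$ so large that $e^{-vM_0t^2g/4}\leq\gam^4/400$, which is possible because $t^2g\geq1$. The length $L=(4n_1+M_0)g$ satisfies $L\leq e^{c_0/t^2}$ and $L\leq N^{1/5+o(1)}$. By Lemma \ref{lem5.4} and \eqref{5.14},
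\begin{align}
E|\xi(I)-\hat\xi(I)|^2&\leq1-\gam&&\text{if }|I|=g,\label{5.16}\\
E|\hat\xi(I)|^2&\leq\gam^4/200&&\text{if }M_0g\leq|I|\leq L.\label{5.17}
\end{align}

\emph{One interval.} Divide an interval $\cZ$ of length $L$, from left to right, into blocks $B_1,...,B_{2n_1}$, a middle part of length $M_0g$, and blocks $B'_{2n_1},...,B_1'$. All blocks have length $g$. Apply Lemma \ref{lem3.4} with
\[
\xi_j=\xi(B_{2j}),\qquad R_j=\xi(B_{2j})-\hat\xi(B_{2j}),\qquad\Lambda=N^5.
\]
Its hypotheses hold by \eqref{5.16} and decoupling. Apply it also to the blocks $B'_{2j}$, with $\Lambda=N^{10}$, and mark the resulting objects with primes. Multiplying the two expansions by the remaining exponentials, we get
\[
\xi(\cZ)=\sum_{u,u'\leq n_1}A_uA'_{u'}\xi(J_{u,u'})+\cE,\qquad A_u=\Pi_{u-1}\hat\xi(B_{2u})\prod_{j\leq u}\xi(B_{2j-1}).
\]
Here $J_{u,u'}$ is the interval strictly between $B_{2u}$ and $B'_{2u'}$, and
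\[
E|\cE|\leq4N^{-5}+(1+2N^5)4N^{-10}\leq CN^{-5}.
\]
Define $R(\cZ)=\sum A_uA'_{u'}\hat\xi(J_{u,u'})$, so that $|R(\cZ)|\leq N^{16}$. The factor $A_uA'_{u'}$ involves no times $kn$ with $n\in B_{2u}\cup J_{u,u'}\cup B'_{2u'}$. Hence, by \eqref{5.15},
\begin{equation}\label{5.18}
|EG(\xi(\cZ)-R(\cZ))|\leq CN^{-5}\sup|G|
\end{equation}
for every function $G$ of the $X_r(s)$ with $s$ outside the convex hull of $k\cZ$.

Next, $|A_u|\leq|\Pi_{u-1}|$. The variables $|\Pi_{u-1}|^2$, $|\Pi'_{u'-1}|^2$ and $|\hat\xi(J_{u,u'})|^2$ can be decoupled. So Lemma \ref{lem3.4} and \eqref{5.17} give
\[
\|R(\cZ)\|_2\leq9\gam^{-2}(\gam^4/200)^{1/2}+o(1)\leq2^{-1/2}.
\]

\emph{Many intervals.} Take $n_2=\lceil8\ln N\rceil$ such intervals $\cZ_j$, separated by gaps of length $g$. Apply Lemma \ref{lem3.4} once more, with $\xi_j=\xi(\cZ_j)$, $R_j=R(\cZ_j)$, $\Lambda=N^2$ and $1/2$ in place of $\gam$. Multiply the expansion by the unimodular factor $e^{itS}/\prod_j\xi(\cZ_j)$ and take expectations. Each of the $n_2$ main terms has the form \eqref{5.18} with $|G|\leq N^2$, and the remainder is at most $4N^{-2}$. This proves \eqref{5.13} and the theorem. \qed

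\section{A counterexample, the stationary case and concluding remarks}\label{sec6}

\subsection{Proof of Theorem \ref{thmE}}

We first construct a finite sequence depending on a large integer $g$. All constants are independent of $g$. Let $m=g^2$, and define $t\in(0,\pi/2)$ by $\cos^gt=1/10$, so that $t\asymp g^{-1/2}$.

\emph{One block.} Divide the coordinates of $\{\pm1\}^m$ into $g$ consecutive subblocks of length $g$, with sums $s_1,...,s_g$. Under the uniform measure $E\cos ts_1=1/10$ and
\[
w=\Var(\cos ts_1)=\tfrac12(1+\cos^g2t)-\tfrac1{100}\geq0.49.
\]
Let $\nu$ have density $1-D$ with respect to the uniform measure, where
\[
D=(10w)^{-g}\prod_{j=1}^g(\cos ts_j-\tfrac1{10}),\qquad|D|\leq4^{-g}.
\]
This is a probability measure which is invariant under the change of all signs. Any set of coordinates which misses a whole subblock is uniformly distributed under $\nu$. In particular, the coordinates are pairwise independent.

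Let $\hat\nu$ be the characteristic function of $s_1+...+s_g$ under $\nu$. Since $E(\cos ts_1-\frac1{10})e^{its_1}=w$ under the uniform measure, we have $\hat\nu(t)=\cos^mt-10^{-g}=0$. Put $W=2me^m$. As $|\hat\nu'|\leq m$,
\begin{equation}\label{6.1}
|\hat\nu(u)|\leq e^{-m}\quad\text{if }|u-t|\leq2/W\text{ or }|u+t|\leq2/W.
\end{equation}

\emph{One segment.} Let $n=\lceil W^4\rceil$, $L=nm$ and $Q=\nu^n$. Let $\Sigma$ be the sum of all coordinates $x_1,...,x_L$. Put
\[
\omega(x)=\Big(\frac{\sin(x/W)}{x/W}\Big)^2=\int e^{iux}\frac W2\Big(1-\frac{W|u|}2\Big)_+du,\qquad\varphi(x)=\tfrac12\omega(x)\sin tx.
\]
For $|u|\leq4/W$ we have $\hat\nu(u)=1-mu^2/2+O(m^4u^4)$, and so $e^{-Lu^2}\leq\hat\nu(u)^n\leq e^{-Lu^2/4}$. The Fourier representations of $\omega$ and $\omega^2$ therefore give
\begin{equation}\label{6.2}
E_Q\omega(\Sigma)\asymp E_Q\omega^2(\Sigma)\asymp W/\sqrt L.
\end{equation}
By \eqref{6.1}, integrating $\varphi(\Sigma)$ over any $j$ whole blocks gives a function bounded by $e^{-jm}$. By symmetry the number $\gam=E_Qx_i\varphi(\Sigma)$ does not depend on $i$, and $|\gam|\leq e^{-(L-m)}$. Define
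\[
P=(1+\Gamma)Q,\qquad\Gamma=\varphi(\Sigma)-\gam\Sigma.
\]
The function $\Gamma$ is odd and $|\Gamma|\leq1$. So $P$ is a probability measure, and $E_Px_ix_j=E_Qx_ix_j=0$ for $i\neq j$. Also $E_Px_i=\gam-\gam=0$. Thus under $P$ the coordinates are pairwise independent symmetric signs.

\emph{Mixing.} Consider a past and a future separated by $u$ omitted coordinates. Under $Q$ they are independent unless the gap lies inside one block. They are also independent if $u\geq2g$, since then the gap contains a subblock. In the remaining case their coefficient of absolute regularity is at most $C4^{-g}\leq C2^{-u}$.

Passing from $Q$ to $P$ changes the joint law of the past and the future by at most $\|E_Q(\Gamma|\text{past and future})\|_1$ in total variation. If $u<2m$, then by \eqref{6.2} this is at most $CW/\sqrt L\leq Ce^{-m}\leq Ce^{-u/2}$. If $u\geq2m$, then the gap contains at least $u/(3m)$ whole blocks, and the bound is $e^{-u/3}+L|\gam|\leq Ce^{-u/3}$. Hence $b(u)\leq Ce^{-u/3}$ under $P$.

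\emph{Distance from the normal law.} We have $8\varphi^2(x)=\omega^2(x)(1-\cos2tx)$. For $|u-2t|\leq4/W$ we have $|\hat\nu(u)|\leq|\cos u|^m+4^{-g}\leq1/2$. So $|E_Q\omega^2(\Sigma)\cos2t\Sigma|\leq2^{-n}$, and by \eqref{6.2},
\[
E_P\varphi(\Sigma)=E_Q\varphi^2(\Sigma)-\gam E_Q\Sigma\varphi(\Sigma)\geq cW/\sqrt L.
\]
The odd function $\varphi$ has zero integral with respect to every centered normal law, and $\int|\varphi'|\leq CtW$. Integrating by parts, we find that the Kolmogorov distance between $\Sigma$ and any such law is at least
\begin{equation}\label{6.3}
\frac c{t\sqrt L}\geq c'\sqrt{\frac gL}\geq c''\frac{\ln^{1/4}L}{\sqrt L},
\end{equation}
where we used $\ln L\sim4g^2$.

\emph{The infinite sequence.} After an independent sign $X(0)$, concatenate independent segments with parameters $g_1,g_2,...$ and lengths $L_1,L_2,...$. Put $N_j=L_1+...+L_j$, and choose $g_j\geq N_{j-1}^4$. The sequence is pairwise independent, so \eqref{2.1} holds and $\Var S_N=N$. At most one segment meets both a given past and a given future, so $b(u)\leq Ce^{-u/3}$. Finally, $S_{N_j}$ differs from the sum of the $j$-th segment by at most $N_{j-1}\leq g_j^{1/4}$. This changes the distance to the normal law of variance $N_j$ by $O(g_j^{1/4}L_j^{-1/2})$, which is negligible in \eqref{6.3}. \qed

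\subsection{Proof of Theorem \ref{thmD}}

Extend the sequence to a two-sided one, with shift $\vartheta$. Here $k=\ell=1$, $X_r=X$ and $S=S_N$. We first show that
\begin{equation}\label{6.4}
\Big|EG'G''\exp\Big(it\sum_{j\in J}X(j)\Big)\Big|\leq\del(h)
\end{equation}
whenever $1/2\leq|t|h\leq2$, $J$ is an interval with $|J|\geq h^3$, and $G',G''$ are bounded by $1$ and depend only on the variables to the left and to the right of $J$, respectively.

Absorbing a part of the exponential into $G''$, we may assume that $J$ consists of $n=\lceil h^2\rceil$ blocks of length $g=3[h^{1/20}]$. Expand the exponential $P_n$ by \eqref{3.2}. The last term is $O((g/h)^{D+1})$ in $L^1$. In each other term one block is missing. So the expectation of this term times $G'G''$ is at most $2^D|EG'P_{n-u-1}|+\del(h)$, which is $\del(h)$ by Lemma \ref{lem5.2}. As $D$ is arbitrary, \eqref{6.4} follows.

A \emph{weight of level $L$} is a product $G=G^-G^+$, where $|G^\pm|\leq1$, $G^-$ is $\cF_{-L,L}$-measurable and $G^+$ is $\cF_{N-L,N+L}$-measurable. For dyadic $h$ let $q(h)$ be the supremum of $q(G,h)$ over weights of level $h^4$. By \eqref{5.9} it suffices to prove that
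\begin{equation}\label{6.5}
q(h)\leq h^{-5}\quad\text{for }h_0\leq h<h_*,
\end{equation}
with $h_0$ independent of $N$. For $h>N^{1/10000}$ this follows from \eqref{6.4}.

Let $h\leq N^{1/10000}$ and assume \eqref{6.5} at all larger scales. Put
\[
H=h^{25},\qquad n=H^4/2,\qquad M=H^{11/5}.
\]
Then $H^4\leq m$. By \eqref{5.10}, all weights $G$ of level $H^4$ satisfy
\begin{equation}\label{6.6}
|\sqrt NEG\cK((S-x)/H)-c_{H,x}EG|\leq CH^{-5}.
\end{equation}
By linearity this extends to integrals of such weights against complex measures of bounded total variation. In particular, for every event $A$ whose indicator is such a weight,
\begin{equation}\label{6.7}
\sup_x\sqrt NP(A\cap\{|S-x|\leq H\})\leq C(HP(A)+H^{-5}).
\end{equation}

Fix $\psi$, $x$ and a weight $G$ of level $h^4$. Put $y=S-x$ and
\[
D_s=S\circ\vartheta^s-S=\sum_{j=1}^s(X(N+j)-X(j)),\qquad\Psi(z)=\frac1n\sum_{s=1}^n(G\circ\vartheta^s)\,\psi\Big(\frac{z+D_s}h\Big).
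\]
Strict stationarity gives the basic identity $EG\psi(y/h)=E\Psi(y)$.

\emph{The region $|y|>M$.} Here either $|y+D_s|\geq M/2$ or $|D_s|>M/2$. Shifting back by $s$, we get
\[
E|\Psi(y)|\bbI_{\{|y|>M\}}\leq E|\psi(y/h)|\bbI_{\{|y|\geq M/2\}}+\max_sE|\psi(y/h)|\bbI_{\{|D_s\circ\vartheta^{-s}|>M/2\}}.
\]
By \eqref{6.7} and the decay of $\psi$, the first term is at most $Ch^2/(M\sqrt N)$. The event in the second term is covered by two events of level $n$, one at each end. They have probability $\del(H)$ by Lemma \ref{lem3.2}, since $M\geq n^{0.55}$. So by \eqref{6.7} the second term is at most $CH^{-5}/\sqrt N$. The whole region contributes at most $CH^{-2}/\sqrt N$.

\emph{The region $|y|\leq M$.} Write
\[
\Psi(z)=\int u(a)e^{iaz/h}\Theta(a)da,\qquad\Theta(a)=\frac1n\sum_{s=1}^n(G\circ\vartheta^s)e^{iaD_s/h}.
\]
In the expansion of $E|\Theta(a)|^2$, each term with indices $s\geq s'+3h^4$ has the form \eqref{6.4}, with $J=(s'+h^4,s-h^4)$. Hence $E|\Theta(a)|^2\leq Ch^4/n+\del(h)\leq Ch^4/n$ on the support of $u$. By Plancherel's theorem, the function $\Xi=|\Psi|^2+|\Psi'|^2$ satisfies
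\[
E\int\Xi(z)dz\leq Ch^5/n\leq CH^{-19/5}.
\]
For each $z$, the variable $\Xi(z)$ is an integral of weights of level $H^4$ against a measure of bounded total variation. Also $|\Psi(y)|^2\leq C\int_{|z-y|\leq1}\Xi(z)dz$. Therefore \eqref{6.6} gives
\begin{align*}
E|\Psi(y)|^2\bbI_{\{|y|\leq M\}}&\leq C\int_{|z|\leq M+1}E\,\Xi(z)\cK((y-z)/H)dz\\
&\leq\frac C{\sqrt N}(H\cdot H^{-19/5}+MH^{-5})\leq\frac{CH^{-14/5}}{\sqrt N}.
\end{align*}
By \eqref{6.7}, $P(|y|\leq M)\leq CH^{11/5}/\sqrt N$. The Cauchy-Schwarz inequality now shows that this region contributes at most $CH^{-3/10}/\sqrt N$.

Thus $q(h)\leq Ch^{-7}$, with $C$ independent of $N$, $h$ and $h_0$. This proves \eqref{6.5} for large $h_0$, and the theorem follows. \qed

\subsection{Concluding remarks}

The values of $\la$ given by our proofs are large, and we have not tried to minimize them. In particular, Theorem \ref{thmA} needs more moments than the estimate in \cite{HK}, and for $\ell=1$ and stationary bounded sequences Theorem \ref{thmC} does not replace the sharper mixing condition of \cite{Ri}.

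For $\ell\geq2$ two questions remain. First, under exponential strong mixing without absolute regularity, our results only place the worst case rate between $N^{-1/2}\ln^{1/4}N$ and $N^{-1/2+\ve}$. Second, we do not know whether strict stationarity removes the logarithm in Theorem \ref{thmB}. The proof of Theorem \ref{thmD} does not apply there, because a shift of the process changes every term of \eqref{1.1}.

\end{document}
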